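# When do iterated Jacobian duals define the Rees algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boswell and Mukundan proved that iterated Jacobian duals define the Rees algebra of an almost linearly presented height two perfect ideal in $d$ variables that satisfies $G_d$ and has $d+1$ generators. We determine exactly when their formula holds, for any number of generators, any column degrees and any field. When it holds, we give minimal generators in closed form. When it fails, we compute the support of the missing equations. We also find the equations for a family with two nonlinear columns.

## 1. Introduction

### Setting

Let $k$ be a field, $R=k[x_1,\dots,x_d]$ with $d\ge2$, and $\mathfrak m=(x_1,\dots,x_d)$. Let $\varphi$ be an $m\times r$ matrix, $d\le r<m$, whose columns consist of forms of degrees $1\le n_1\le\dots\le n_r=n$. Throughout we assume $n\ge 2$ and the condition $G_d$:
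$$\operatorname{ht} I_{r-u+1}(\varphi)\ge\min(u+1,d)\qquad(1\le u\le r).$$
For $r=m-1$, the cokernel of $\varphi$ is a height two perfect ideal $I$ with $m=\mu(I)$ generators of one degree. Put $c=r-d$. For ideals, $c=\mu(I)-d-1$.

Let $U=k[T_1,\dots,T_m]$, $S=U[x]$, $(f_1,\dots,f_r)=T\varphi$ and $\mathcal L=(f_1,\dots,f_r)$. The Rees algebra $\mathcal R=S/\mathcal A$ of $\operatorname{coker}\varphi$ is $S/\mathcal L$ modulo its $R$-torsion. Its special fiber is $\mathcal F=U/(\mathcal A\cap U)$. Bidegrees are written ($x$-degree, $T$-degree). The relation type $\operatorname{rt}$ and the regularity refer to the $T$-grading.

Let $\mathcal D_i=\mathcal L+I_d(B_i(\varphi))$, where $B_i(\varphi)$ is the $i$-th iterated Jacobian dual with respect to $x_1,\dots,x_d$ (see §2).

Let $s$ be the number of linear columns. Write $(f_1,\dots,f_s)=xB$, where $B$ is a $d\times s$ matrix of linear forms in $T$, and put
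$$Z_t=V(I_{d-t+1}(B))\subseteq\mathbb A^m=\operatorname{Spec}U .$$
The matrix $\varphi$ is *almost linear* if $s=r-1$.

### Previous results

- For linearly presented ideals, $\mathcal A=\mathcal D_1$ (Morey–Ulrich [MU]).
- For almost linearly presented ideals with $d=2$, Kustin, Polini and Ulrich [KPU1] found all the equations.
- For almost linearly presented ideals and any $d$, Boswell and Mukundan [BM] proved $\mathcal A=\mathcal L:\mathfrak m^n$ and described $\mathcal A$ by a symbolic power. For $c=0$ they proved $\mathcal A=\mathcal D_n$ and $\operatorname{rt}=n(d-1)+1$. Costantini [C] extended their description for $c=0$ to modules. Bounds on $x$-degrees for arbitrary column degrees follow from [KPU2].
- With two nonlinear columns and $c=0$, Kim and Mukundan [KM] treated general matrices of type $(1,2,n)$ for $d=3$ in characteristic zero. Weaver [Wea] found the numbers and bidegrees of the equations for type $(1,\dots,1,2,2)$, under height conditions.

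In [BM, §4] it is asked when $\mathcal A=\mathcal D_i$, and when $\mathcal D_i=\mathcal L:\mathfrak m^i$. I know of no earlier result giving the generators for $d\ge3$ and $c>0$ in the present setting. (Kumar [Ku] treats certain ideals that fail $G_3$.)

### New results

Suppose $\varphi$ is almost linear, and put $g=f_r$. For a set $\sigma$ of $d-1$ columns of $B$, let $v_\sigma\in U^d$ have entries $v_{\sigma,j}=\det(B_\sigma\,|\,e_j)$. Choose an $n$-linear form $G$ with coefficients linear in $T$ such that $G(x,\dots,x)=g$. It need not be symmetric. The *polars of order $i$* are
$$g_{\sigma_1\dots\sigma_i}=G(v_{\sigma_1},\dots,v_{\sigma_i},x,\dots,x),\qquad 1\le i\le n .$$
They have bidegree $(n-i,\ i(d-1)+1)$. A polar is *standard* if $\sigma_1\le\dots\le\sigma_i$ in the componentwise order on increasing sequences.

Let $\mathcal P_i$ be the ideal generated by $\mathcal L$, $I_d(B)$ and the polars of order at most $i$. Let $\Sigma_i$ be the union, over $2\le t\le\min(i,d)$, of the irreducible components of $Z_t$ of codimension at most $ct+1$.

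**Theorem A.**

(a) If $\varphi$ is almost linear, then $\mathcal D_i=\mathcal P_i$ for all $i\ge1$. In particular $\mathcal D_i=\mathcal D_n$ for $i\ge n$.

(b) If $\varphi$ is almost linear and $1\le i\le n$, then $\operatorname{Supp}_U\big((\mathcal L:\mathfrak m^i)/\mathcal D_i\big)=\Sigma_i$. In particular $\operatorname{Supp}_U(\mathcal A/\mathcal D_n)=\Sigma_n$.

(c) If $\varphi$ has at least two nonlinear columns, then $\operatorname{Supp}_U(\mathcal A/\mathcal D_i)=Z_2$ for all $i\ge n$.

Since $Z_2$ contains the origin, this gives a complete classification. Put $\nu=\min(n,d)$.

**Corollary.** One has $\mathcal A=\mathcal D_i$ for some $i$ if and only if $\varphi$ is almost linear and
$$\operatorname{ht}I_{d-t+1}(B)\ \ge\ ct+2\qquad\text{for }2\le t\le \nu.\tag{$*$}$$

For $c=0$, condition $(*)$ is automatic by Lemma 3(c). That case is the theorem of [BM].

**Theorem B.** Let $\varphi$ be almost linear and assume $(*)$.

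(a) $\mathcal A$ is minimally generated by $f_1,\dots,f_r$, the $d\times d$ minors of $B$, and the standard polars of orders $1,\dots,n$.

(b) The minimal $U$-resolution of $\mathcal F$ consists of the Eagon–Northcott resolution of $U/I_d(B)$ and summands $U(-n(d-1)-1-p)^{b_p}$ in homological degree $p+1$, where
$$b_p=\sum_\lambda\dim\mathbb S_{(n^{d-1},\lambda)}k^s\cdot\dim\mathbb S_{\lambda'}k^d .$$
Here $\mathbb S$ denotes a Schur module, $\lambda$ runs over the partitions of $p$ with at most $c$ parts, each at most $\nu$, and $\lambda'$ is the conjugate partition.

(c) $\operatorname{rt}-1=\operatorname{reg}\mathcal R=\operatorname{reg}\mathcal F=n(d-1)$. If $c\ge1$, then $\operatorname{depth}\mathcal R=\operatorname{depth}\mathcal F=m-1-c\nu$.

**Theorem C.** Let $\varphi$ be almost linear. In (b) and (c) let $k$ be infinite.

(a) If $\dim\Sigma_n\le1$, then $\operatorname{reg}\mathcal R\le n(d-1)$ and $\operatorname{rt}\le n(d-1)+1$.

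(b) If the linear columns are general, then for every $m$ the module $\mathcal A/\mathcal D_n$ has finite length and (a) applies. This module vanishes if and only if $m\ge c\nu+2$.

(c) The hypothesis in (a) is sharp. For $d=3$ and each $n\ge3$ there is an ideal with $\dim\Sigma_n=2$ and $\operatorname{rt}\ge\binom{n+1}2+2>2n+1$.

Thus for ideals with general linear part, $\mathcal A=\mathcal D_n$ exactly when
$$(\mu(I)-d-1)(\min(n,d)-1)\le d-1 .$$
This includes $\mu(I)=d+2$ for every $n$, and all $\mu(I)\le2d$ for $n=2$.

Finally, **Theorem D** (§6) replaces Jacobian duals by a different operation for column degrees $(1,\dots,1,2,n)$ and $c=0$. Under a condition satisfied by general matrices, it gives explicit minimal generators for all $d\ge3$ and $n\ge2$, in any characteristic. This family contains the types studied in [KM] and [Wea].

## 2. Preliminaries

Graded pieces of $S$-modules are taken with respect to $x$-degree. Let $X_j=V(f_1,\dots,f_j)\subseteq\mathbb P^{d-1}\times\mathbb A^m$.

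**Lemma 1.** Each $X_j$ is integral of codimension $j$, and $\mathcal A=\mathcal L:\mathfrak m^\infty$.

*Proof.* Over the dense open subset of $\mathbb P^{d-1}$ where the first $j$ columns have rank $j$, the scheme $X_j$ is a vector bundle. By $G_d$, the locus where they have rank $j-u$, $u\ge1$, is empty or has codimension at least $u+1$. The part of $X_j$ over it has codimension at least $j+1$ in $\mathbb P^{d-1}\times\mathbb A^m$, so it contains no component.

Thus $X_j$ is an irreducible, generically reduced local complete intersection, hence integral. Since $X_r$ dominates $\mathbb P^{d-1}$, the prime ideal $\mathcal L:\mathfrak m^\infty$ meets $R$ in zero. It therefore equals $\mathcal A$. ∎

### Specialization

Let $\tilde f_j$ be generic forms of degrees $n_j$, and let $P$ be the polynomial ring over $U$ in their coefficients. There is a graded $U$-algebra surjection $\rho:P\to U$ with $\tilde f_j\mapsto f_j$. A tilde denotes the analogue over $P$ of an object defined over $U$. Each $\tilde X_j$ is a vector bundle over $\mathbb P^{d-1}$, so it too is integral of codimension $j$.

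Fix $j$. Let $\mathsf K$ be the Koszul complex of $f_1,\dots,f_j$ and put $\mathsf C=\mathsf K\otimes_S H^d_{\mathfrak m}(S)$. Its strand $\mathsf C^{[a]}$ of $x$-degree $a$ is a finite complex of finite free $U$-modules, and $\mathsf C=\tilde{\mathsf C}\otimes_PU$.

By Lemma 1 the higher homology of $\mathsf K$ is $\mathfrak m$-torsion. As in Jouanolou's elimination theory [J], the two spectral sequences of the Čech–Koszul double complex give
$$H_{d-p}(\mathsf C)\cong H^p_{\mathfrak m}\big(S/(f_1,\dots,f_j)\big)\ \ (p\ge0),\qquad H_{d+p}(\mathsf C)\cong H_p(\mathsf K)\ \ (p\ge1).\tag{1}$$
The same holds over $P$, compatibly with $\rho$.

**Lemma 2.** Let $P'\to U'$ be a surjection of regular local rings, and let $C$ be a finite complex of finite free $P'$-modules. If $H_j(C)\otimes U'\to H_j(C\otimes U')$ is surjective, then it is bijective. If in addition $H_l(C)=H_l(C\otimes U')=0$ for all $l>j$, then $\operatorname{Tor}^{P'}_{>0}(H_j(C),U')=0$.

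*Proof.* Let $Z$ and $N$ be the kernel and cokernel of $\partial_j:C_j\to C_{j-1}$. The cokernel of the given map is
$$\ker(\partial_j\otimes U')/\operatorname{im}(Z\otimes U')=\operatorname{Tor}_1(N,U').$$
Suppose it vanishes. Since $U'$ is $P'$ modulo a regular sequence, rigidity of Koszul homology gives $\operatorname{Tor}_{>0}(N,U')=0$. Hence $\operatorname{Tor}_{>0}(Z,U')=0$ and $Z\otimes U'=\ker(\partial_j\otimes U')$. This proves bijectivity.

Under the extra hypothesis, $\cdots\to C_{j+1}\to Z\to0$ resolves $H_j(C)$ by modules with no higher Tor against $U'$. It stays acyclic after tensoring with $U'$, which gives the last claim. ∎

### Jacobian duals

Let $V$ be a Noetherian ring and $\mathfrak a\subseteq\mathfrak mV[x]$ a graded ideal. Write generators of $\mathfrak a$ as $xC$ for a matrix $C$, and put $\Phi(\mathfrak a)=\mathfrak a+I_d(C)$. This ideal is independent of the choices [BM, Lemma 4.4]. The definition of the iterated duals [BM, Definition 4.1 and Remark 4.2] amounts to
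$$\mathcal D_0=\mathcal L,\qquad \mathcal D_{i+1}=\Phi\big((\mathcal D_i)_{\ge1}\big).$$
The operation $\Phi$ preserves inclusions, so the $\mathcal D_i$ increase. Their formation commutes with every change of coefficient ring and with linear changes of $x$. Cramer's rule gives $\mathfrak m\Phi(\mathfrak a)\subseteq\mathfrak a$, so $\mathcal D_i\subseteq\mathcal L:\mathfrak m^i$.

## 3. Proof of Theorem A(c)

Let $\mathfrak p\notin Z_2$. After a linear change of $x$ over $U_{\mathfrak p}$,
$$\mathcal L_{\mathfrak p}=(x_1,\dots,x_{d-1},\ a_1x_d^{n_1},\dots,a_rx_d^{n_r}),\qquad a_j\in U_{\mathfrak p}.$$
Its saturation is $(x_1,\dots,x_{d-1},a_1,\dots,a_r)$. From $x_1,\dots,x_{d-1}$ and $a_jx_d^e$ with $e\ge1$, the operation $\Phi$ produces $a_jx_d^{e-1}$. So $\mathcal D_n=\mathcal A$ at $\mathfrak p$.

Now let $\mathfrak p\in Z_2$, and suppose $\mathcal D_i=\mathcal A$ at $\mathfrak p$. Then the composite
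$$(\tilde{\mathcal D}_i)_0\otimes_PU_{\mathfrak p}\to\tilde{\mathcal A}_0\otimes_PU_{\mathfrak p}\to(\mathcal A_0)_{\mathfrak p}$$
is surjective. By (1) with $j=r$, we have $\mathcal A_0=H_d(\mathsf C^{[0]})$, and likewise over $P$. So the second map is bijective by Lemma 2.

By Nakayama's lemma, $(\tilde{\mathcal D}_i)_0=\tilde{\mathcal A}_0$ at $\rho^{-1}(\mathfrak p)$. Equality then holds at the generic point $\eta$ of the irreducible variety $\tilde Z_2$. We show that this is impossible.

The zero set of $\tilde{\mathcal A}_0$ consists of the systems of forms having a common projective zero. Specialize the last $d$ forms to powers of $x_1,\dots,x_d$, and the others to $0$. This system has no common zero. It lies in $\tilde Z_2$, because at least two of these powers are nonlinear. Hence $\tilde{\mathcal A}_0\not\subseteq\eta$.

Over the residue field of $\eta$, the linear forms span a space of dimension at most $d-2$. In suitable coordinates all the forms therefore lie in $\mathfrak b=(x_1,\dots,x_{d-2})+\mathfrak m^2$. We have $\Phi(\mathfrak b)=\mathfrak b$, since each $d\times d$ minor uses at least two columns with entries in $\mathfrak m$. So the image of $\tilde{\mathcal D}_i$ lies in $\mathfrak b$, and $(\tilde{\mathcal D}_i)_0\subseteq\eta$. This is a contradiction. ∎

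## 4. The almost linear case

In §§4–5, $\varphi$ is almost linear, so $s=d-1+c$. Put $X=X_s$, with projection $\pi:X\to\mathbb A^m$, and take $j=s$ in (1). Set
$$\Gamma_a=H^0(X,\mathcal O(a)),\quad J=(xB)+I_d(B),\quad A=S/J,\quad F=U/I_d(B).$$
The ring $\Gamma=\bigoplus_{a\in\mathbb Z}\Gamma_a$ is a bigraded domain. The use of $A$ comes from [KPU1] and [BM], and the next lemma is largely a geometric form of [BM, §3].

**Lemma 3.**

(a) $A=\Gamma_{\ge0}$. For $i\ge1$ we have $\Gamma_{-i}=H_{d-1}(\mathsf C^{[-i]})$, and $H_l(\mathsf C^{[-i]})=0$ for $l\ge d$.

(b) $\mathcal A/J=g\Gamma_{\ge-n}$, and $(\mathcal L:\mathfrak m^i)/J=g\Gamma_{\ge-i}$ for $1\le i\le n$.

(c) $F$ is a Cohen–Macaulay domain of dimension $m-c$, and $\operatorname{codim}Z_2\ge c+2$. For $\mathfrak p\in Z_2$ and $i\ge0$, $\operatorname{depth}(\Gamma_{-i})_{\mathfrak p}\ge2$.

Parts (a) and (b) also hold over $P$.

*Proof.* (a) By (1), the map $S/(xB)\to\Gamma$ has kernel $H_d(\mathsf C)$ and cokernel $H_{d-1}(\mathsf C)$. The assertions in negative degrees follow, since $\mathsf K$ vanishes there.

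The $p$-th term of $\mathsf C^{[a]}$ is zero unless $p\ge a+d$. So the map is bijective in degrees $a\ge1$, where $J$ agrees with $(xB)$ by Cramer's rule. In degree $0$ it is surjective. Its kernel there is the cokernel of $\mathsf C^{[0]}_{d+1}\to\mathsf C^{[0]}_d$, and so is the image of the corresponding kernel over $P$. That kernel is the ideal of the image of $\tilde X$, namely the prime ideal $I_d(\tilde B)$.

(b) A form lies in $\mathcal A$ exactly when its restriction to $X$ vanishes on the Cartier divisor $g=0$, that is, when it equals $g\gamma$ with $\gamma\in\Gamma$. This gives the first formula.

For the second, note that $\mathfrak mJ\subseteq\mathcal L$, and that $\mathcal L$ and $J+(g)$ agree in positive degrees. So $g\gamma$ lies in $(\mathcal L:\mathfrak m^i)/J$ exactly when $\mathfrak m^i\gamma\subseteq A$. For homogeneous $\gamma\ne0$ this means $\deg\gamma\ge-i$.

(c) The ring $F=\Gamma_0$ is a domain with $\operatorname{Spec}F=\pi(X)$, and $\dim X=m-c$. The Eagon–Northcott bound gives $\operatorname{ht}I_d(B)\le c$. So equality holds, $F$ is Cohen–Macaulay, and $\pi$ is generically finite onto its image. The fibers over $Z_2$ have positive dimension, so $\dim Z_2\le m-c-2$.

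This proves the depth claim for $i=0$. All $\Gamma_a$ are finitely generated torsion-free $F$-modules. The Koszul complex of $x$ is exact on $X$, and yields exact sequences
$$0\to\Gamma_{-i}\to\Gamma_{-i+1}^{\,d}\to\Gamma_{-i+2}^{\binom d2}.$$
The depth claim follows by induction on $i$. ∎

By Cramer's rule, $x_jv_{\sigma,l}=x_lv_{\sigma,j}$ in $A$. So the fractions $v_{\sigma,j}/x_j$ glue to a section $\theta_\sigma\in\Gamma_{-1}$ of $T$-degree $d-1$, with $v_\sigma=\theta_\sigma x$. Consequently
$$g_{\sigma_1\dots\sigma_i}=g\,\theta_{\sigma_1}\cdots\theta_{\sigma_i}\quad\text{in }A.$$
In particular $\mathcal P_i$ does not depend on $G$.

Let $Q_l\subseteq\Gamma_{-l}$ be the $U$-span of the products of $l$ sections $\theta_\sigma$. Since $x_jQ_l\subseteq Q_{l-1}$, Lemma 3(b) gives an isomorphism of $U$-modules
$$(\mathcal L:\mathfrak m^i)/\mathcal P_i\ \cong\ \bigoplus_{l=1}^i\Gamma_{-l}/Q_l\qquad(1\le i\le n).\tag{2}$$
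The same holds over $P$.

### The generic modules

Put $M_i=\tilde\Gamma_{-i}$. These are divisorial modules over a generic determinantal ring, and their generators are classical [BV]. We need their local projective dimensions, which we compute by the Kempf–Weyman method [Wey].

**Proposition 4.** Let $i\ge1$.

(a) $M_i$ is minimally generated by the products $\tilde\theta_{\sigma_1}\cdots\tilde\theta_{\sigma_i}$ with $\sigma_1\le\dots\le\sigma_i$, and it has a linear $P$-resolution. For $i=n$ its Betti numbers are the $b_p$ of Theorem B.

(b) If $\tilde B$ has rank $d-t$ at a prime $\mathfrak q$, with $t\ge1$, then $\operatorname{pd}(M_i)_{\mathfrak q}=c\min(i,t)$.

*Proof.* **Step 1: cohomology.** Let $\mathbb G_t$ be the Grassmannian of $c$-planes in $\kappa^{c+t-1}$, where $\kappa$ is a field. Let $\mathcal K$ be its tautological subbundle, and $\mathcal O(1)$ the determinant of the quotient bundle. We claim that $\bigwedge^p(\mathcal K^{\oplus t})\otimes\mathcal O(i)$ has no higher cohomology, and that
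$$h^0=\sum_\lambda\dim\mathbb S_{(i^{t-1},\lambda)}\kappa^{c+t-1}\cdot\dim\mathbb S_{\lambda'}\kappa^t.\tag{3}$$
The sum is over the partitions of $p$ with at most $c$ parts, each at most $\min(i,t)$.

By the characteristic-free Cauchy formula [Wey, §2.3], the bundle is filtered by the bundles $\mathbb S_\lambda\mathcal K\otimes\mathcal O(i)$, with multiplicities $\dim\mathbb S_{\lambda'}\kappa^t$. Here $\lambda$ has at most $c$ parts and $\lambda_1\le t$. By Kempf's vanishing theorem, each of these has the same cohomology as the line bundle of weight $(i^{t-1},\lambda)$ on the flag variety.

If $\lambda_1\le i$, this weight is dominant. Kempf's theorem then gives no higher cohomology, and the space of sections is the Schur module in (3).

If $i<\lambda_1\le t$, the line bundle descends to the variety of flags of quotients of ranks $t-1,t,t+1,\dots$. Forgetting the first quotient makes this variety a $\mathbb P^{t-1}$-bundle. On its fibers the line bundle has degree $i-\lambda_1\in[-(t-1),-1]$, so all cohomology vanishes. This proves the claim.

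**Step 2: a resolution.** Let $W\subseteq\mathbb G_d\times\operatorname{Spec}P$ be the zero scheme of $\mathcal K\to\mathcal O^s\xrightarrow{\tilde B}\mathcal O^d$. It is a vector bundle over $\mathbb G_d$ and has codimension $cd$. So it is resolved by a Koszul complex with terms $\bigwedge^p(\mathcal K^{\oplus d})\otimes P(-p)$.

Twist by $\mathcal O(i)$ and take sections. By Step 1, this gives a linear free resolution $\mathsf E$ of $M_i'=H^0(W,\mathcal O(i))$, with ranks (3) for $t=d$. Its minimal generators are a basis of $H^0(\mathbb G_d,\mathcal O(i))$, for instance the standard monomials in the Plücker coordinates.

Put $\kappa=\kappa(\mathfrak q)$. The complex $\mathsf E\otimes\kappa$ computes the hypercohomology of the twisted Koszul complex attached to $\tilde B(\mathfrak q)$. After row operations, $d-t$ rows of this matrix are independent and the other $t$ are zero. The independent rows cut out, in the expected codimension $c(d-t)$, the Grassmannian $\mathbb G_t$ of $c$-planes in $\ker\tilde B(\mathfrak q)$. The zero rows contribute an exterior algebra with zero differential. By Step 1,
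$$\operatorname{Tor}^P_p(M_i',\kappa)=H^0\Big(\mathbb G_t,\ \textstyle\bigwedge^p(\mathcal K^{\oplus t})\otimes\mathcal O(i)\Big).$$
By (3), this is nonzero exactly for $0\le p\le c\min(i,t)$.

**Step 3: $M_i'=M_i$.** Let $O\subseteq\operatorname{Spec}P$ be the variety where $\tilde B$ has rank exactly $d-1$. The kernel and cokernel of $\tilde B$ identify $O$ with dense open subsets of $W$ and of $\tilde X$. On $O$ there is an exact sequence
$$0\to\mathcal O^s/\mathcal K\to\mathcal O^d\xrightarrow{\ x\ }\mathcal O_{\tilde X}(1)\to0 .$$
Taking determinants identifies $\mathcal O_{\mathbb G_d}(1)$ with $\mathcal O_{\tilde X}(-1)$, and the Plücker coordinate of $\sigma$ with $\tilde\theta_\sigma$.

The fibers of $W\to\mathbb G_d$ parametrize arbitrary $d\times(d-1)$ matrices, together with the remaining variables of $P$. So $W\setminus O$ has codimension $2$ in the smooth variety $W$. Hence
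$$M_i\subseteq H^0(O,\mathcal O_{\tilde X}(-i))=M_i'.$$
The generators of $M_i'$ are products of the $\tilde\theta_\sigma$, and these lie in $M_i$. So equality holds. ∎

### Proof of Theorem A(a)

By (2), Lemma 3(b) and Proposition 4(a), $\tilde{\mathcal L}:\mathfrak m^i=\tilde{\mathcal P}_i$ for all $i\ge1$. Thus $\tilde{\mathcal D}_i\subseteq\tilde{\mathcal P}_i$, and applying $\rho$ gives $\mathcal D_i\subseteq\mathcal P_i$.

Conversely, $I_d(B)\subseteq\mathcal D_1$. For $0\le i<n$, let $w$ be the column with entries
$$w_j=G(v_{\sigma_1},\dots,v_{\sigma_i},e_j,x,\dots,x).$$
Then $xw=g_{\sigma_1\dots\sigma_i}$ and $\det(B_\sigma\,|\,w)=g_{\sigma_1\dots\sigma_i\sigma}$. By induction, the polars of order $i$ lie in $\mathcal D_i$. ∎

### Proof of Theorem A(b)

By (2), it suffices to prove $\operatorname{Supp}(\Gamma_{-l}/Q_l)=\Sigma_l$ for $l\ge1$. By Proposition 4(a), $Q_l$ is the image of the specialization map
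$$\alpha_l:M_l\otimes_PU\to\Gamma_{-l}.$$
Lemmas 2 and 3(a) give the key fact:

**(R)** *If $\alpha_l$ is surjective at $\mathfrak p$, then it is bijective at $\mathfrak p$ and $\operatorname{Tor}^P_{>0}(M_l,U)_{\mathfrak p}=0$.*

*The support contains $\Sigma_l$.* Let $\mathfrak p$ be the generic point of a component of $Z_t$, with $2\le t\le\min(l,d)$ and $\operatorname{ht}\mathfrak p\le ct+1$. Suppose $\alpha_l$ is surjective at $\mathfrak p$. By (R), the minimal resolution of $M_l$ at $\rho^{-1}(\mathfrak p)$ specializes to the minimal resolution of $(\Gamma_{-l})_{\mathfrak p}$. Its length is at least $ct$, by Proposition 4(b). The Auslander–Buchsbaum formula gives $\operatorname{depth}(\Gamma_{-l})_{\mathfrak p}\le1$, contradicting Lemma 3(c).

*The support lies in $Z_2$.* If $\mathfrak p\notin Z_2$, some $v_{\sigma,j}=\theta_\sigma x_j$ is a unit at $\mathfrak p$. Every $\gamma\in\Gamma_{-l}$ satisfies $v_{\sigma,j}^l\gamma=(x_j^l\gamma)\theta_\sigma^l\in Q_l$, because $x_j^l\gamma\in\Gamma_0=F$.

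*The support lies in $\Sigma_l$.* Suppose that a minimal prime $\mathfrak p$ of the support is not in $\Sigma_l$. Then $B$ has rank $d-t$ at $\mathfrak p$ for some $t\ge2$. Put $t'=\min(l,t)$. We have
$$\operatorname{ht}\mathfrak p\ge ct'+2 .$$
For $t'\ge2$ this holds because $\mathfrak p\in Z_{t'}\setminus\Sigma_l$, and for $t'=1$ it is Lemma 3(c).

Tensor the minimal resolution of $M_l$ at $\rho^{-1}(\mathfrak p)$ with $U_{\mathfrak p}$. The resulting complex has length $ct'$. By (R) and the minimality of $\mathfrak p$, its higher homology has finite length. The Peskine–Szpiro acyclicity lemma shows that it is acyclic. So $(M_l\otimes U)_{\mathfrak p}$ has depth at least $2$.

By (R) again, the kernel and cokernel of $(\alpha_l)_{\mathfrak p}$ have finite length. The kernel therefore vanishes. Since $(\Gamma_{-l})_{\mathfrak p}$ has positive depth, the cokernel embeds in $H^1_{\mathfrak p}((M_l\otimes U)_{\mathfrak p})=0$. This contradicts the choice of $\mathfrak p$. ∎

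## 5. Proofs of Theorems B and C

### Theorem C(a)

Let $\mathfrak n=(T)$, $1\le i\le n$ and $e=i(d-1)$. Let $\mathsf E$ be the linear resolution of $M_i$, and put $N=M_i\otimes U$. The $p$-th term of $\mathsf E\otimes U$ is generated in degree $e+p$. By (R), the higher homology of this complex is supported on $\Sigma_n$, so it has dimension at most $1$.

As in [GLP, Lemma 1.6], the local cohomology spectral sequences show that $H^a_{\mathfrak n}(N)$ is a subquotient of $H^m_{\mathfrak n}(\mathsf E_{m-a}\otimes U)$. Hence $\operatorname{reg}N\le e$.

The kernel and cokernel of $\alpha_i$ also have dimension at most $1$. So $H^a_{\mathfrak n}(N)\to H^a_{\mathfrak n}(\Gamma_{-i})$ is surjective for $a\ge2$. For $a\le1$ the target vanishes, by Lemma 3(c). Thus $\operatorname{reg}\Gamma_{-i}\le i(d-1)$.

For $a\ge0$, the sheaf $\mathcal O_X(a)$ has no higher cohomology, by (1). Comparing local and sheaf cohomology of $\mathsf K$ gives an exact triangle
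$$\mathsf C^{[a]}[-d]\to\mathsf K^{[a]}\to\Gamma_a .$$
So $\operatorname{Tor}^U_p(\Gamma_a,k)$ lives in degrees $p$ and $p+d-1$, and $\operatorname{reg}\Gamma_a\le d-1$.

Finally, Lemma 3(b) gives exact sequences
$$0\to\Gamma_{a-n}(-1)\xrightarrow{\,g\,}\Gamma_a\to\mathcal R_a\to0\qquad(a\ge0).\tag{4}$$
Hence $\operatorname{reg}\mathcal R=\sup_a\operatorname{reg}_U\mathcal R_a\le n(d-1)$. Each $\mathcal A_a$ is then generated over $U$ in degrees at most $n(d-1)+1$. ∎

### Theorem B

Under $(*)$, fact (R) shows that for $1\le i\le n$ the minimal resolution of $M_i$ specializes to that of $\Gamma_{-i}$.

(a) The standard polars of order $i$ minimally generate $g\Gamma_{-i}$ over $U$. Their $T$-degree increases strictly with $i$. So, together with $g$, they minimally generate $\mathcal A/J$ over $S$. The forms $f_1,\dots,f_s$ and the minors minimally generate $J$; the minors are independent by the Eagon–Northcott resolution. No polar has $T$-degree $1$, and those of $x$-degree $0$ have $T$-degree greater than $d$. So the generators of $J$ remain minimal in $\mathcal A$.

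(b) Take the mapping cone of (4) for $a=0$. It is minimal, because the comparison maps have positive degree.

(c) The first assertion follows from (a), (b), Theorem C(a) and $\mathcal F=\mathcal R_0$.

Let $c\ge1$. The ideal $\tilde J$ is perfect of grade $s$ [BKM], and $J$ has height $s$. So $A$ is Cohen–Macaulay. Thus $A/gA$ and $F$ both have depth $m-c$. The kernels of $A/gA\to\mathcal R$ and $F\to\mathcal F$ are killed by a power of $\mathfrak m$. As $U$-modules they are $\bigoplus_{i=1}^n\Gamma_{-i}(-1)$ and $\Gamma_{-n}(-1)$. Both have depth $m-c\nu<m-c$, and the depth lemma finishes the proof. ∎

### Theorem C(b)

Choosing the linear columns generally is the same as choosing $B$ generally. The $d\times s$ matrices of rank at most $d-t$ have codimension $t(c+t-1)$, which is at least $ct+2$ for $t\ge2$. By the usual incidence count, for general $B$ the set $Z_t\setminus\{0\}$ is empty or has at least this codimension. So $\Sigma_n\subseteq\{0\}$, and $(*)$ is equivalent to $m\ge c\nu+2$. Now apply Theorem A(b). ∎

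### Theorem C(c)

Let $\Xi\subset\mathbb P^2$ be a general set of $N=\binom{n+1}2$ points. Its ideal has an $(n+1)\times n$ linear Hilbert–Burch matrix $\psi$. Let $o=V(x_1,x_2)$. The lines joining $o$ to the points of $\Xi$ are distinct.

Take the block sum $\psi\oplus(-x_2,x_1)^{\mathsf T}$ as the linear part of $\varphi$, and append a general column of degree $n$. The linear part drops rank only at finitely many points, and there only by one. So $\varphi$ has rank at least $r-1$ on all of $\mathbb P^2$, and rank $r$ off a finite set. This is $G_3$. Here $m=n+3$ and $r=m-1$.

The linear part presents the sheaf $\mathcal I_\Xi(n)\oplus\mathcal I_o(1)$. The two ideal sheaves define disjoint local complete intersections, so
$$\Gamma_{-n}=\bigoplus_{a,b\ge0}H^0\big(\mathbb P^2,\ \mathcal I_\Xi^a\mathcal I_o^b(an+b-n)\big).$$
Here $(a,b)$ is the degree in the two blocks of variables $T$.

The summands with $a=0$ vanish, since a nonzero form of degree $b-n$ cannot have multiplicity $b$ at $o$. The summand $(1,b)$ consists of the forms of degree $b$ in $x_1,x_2$ that vanish on $\Xi$. It is nonzero exactly when $b\ge N$. So $\Gamma_{-n}$ has a minimal generator of degree $N+1$.

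Therefore $\mathcal A$ has a minimal generator of bidegree $(0,N+2)$. For $n\ge3$, part (a) forces $\dim\Sigma_n\ge2$, while Lemma 3(c) gives $\dim\Sigma_n\le m-c-2=2$. ∎

**Remark.** When $(*)$ fails, Theorem A locates the missing equations but does not list them. That problem contains plane interpolation. Take as linear part the Hilbert–Burch matrix of ten general points $\Xi$, with a zero row added. The part of $\Gamma_{-i}$ of $T$-degree $j$ is then $\bigoplus_{a\le j}H^0(\mathcal I_\Xi^a(4a-i))$. As $n$ varies, the Hilbert functions of $\mathcal A$ determine the least degree of a curve with multiplicity $a$ at ten general points. This is the subject of Nagata's conjecture.

## 6. Column degrees $(1,\dots,1,2,n)$

Let $r=d\ge3$, and suppose the column degrees are $(1,\dots,1,2,n)$. By Theorem A(c), Jacobian duals do not suffice here.

Put $q=f_{d-1}$ and $g=f_d$. Choose a bilinear form $\beta$, with coefficients linear in $T$, such that $\beta(x,x)=q$. Let $\Omega$ be the alternating matrix with entries $\det(B\,|\,e_a\,|\,e_b)$, and let $\omega_a$ be its $a$-th row. Define
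$$\Psi(w,w')=\beta(w,w')\,x-\beta(x,w')\,w-\beta(w,x)\,w'.$$
For a bihomogeneous $h=\sum h_{ab}x_ax_b$, put
$$(\delta_1h,\dots,\delta_dh)=\sum_{a,b}h_{ab}\,\Psi(\omega_a,\omega_b).$$
The proof below shows that, modulo $(f_1,\dots,f_{d-1})$, the operations $\delta_j$ are well defined and commute.

Let $Y_t\subseteq\mathbb A^m$ be the locus over which the fiber of $X_{d-1}$ has dimension at least $t$.

**Theorem D.** Suppose $\operatorname{codim}Y_t\ge t+2$ for $1\le t\le\min(n,d-1)$. Then $\mathcal A$ is minimally generated by:

- $f_1,\dots,f_d$;
- $\Delta=\det B_1(\varphi)$, of bidegree $(n,d)$;
- for each $1\le i\le n-1$, the $\binom{i+d-1}{d-1}$ forms $\delta^\alpha g$ with $|\alpha|=i$, of bidegree $(n-i,\ i(2d-3)+1)$;
- the resultant $\operatorname{Res}_x(f_1,\dots,f_d)$, of bidegree $(0,\ n(2d-3)+2)$.

Over an infinite field, the hypothesis holds when the first $d-1$ columns are general.

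*Proof.* Now put $X=X_{d-1}$, $A=S/(f_1,\dots,f_{d-1})$ and $\Gamma_a=H^0(X,\mathcal O(a))$. The complex $\mathsf C$ has length $d-1$, and its last term vanishes in positive $x$-degrees. By (1), $\mathsf K$ resolves $A$, the ring $A$ embeds in the domain $\Gamma$, and $A_a=\Gamma_a$ for $a\ge1$. As in Lemma 3(b), the image of $\mathcal A$ in $A$ is $A\cap g\Gamma$.

**The second intersection point.** The linear equations define a line that meets the quadric $q=0$ in $x$ and in one further point $y$. We construct $y$ explicitly.

Over the function field of $X$, the matrix $\Omega$ is the Plücker vector of the two-dimensional space $\{v:vB=0\}$, which contains $x$ and the $\omega_a$. The relation $x\wedge\Omega=0$ reads $x\wedge\omega_a=x_a\Omega$. So $w=\omega_a/x_a$ satisfies $x\wedge w=\Omega$, and this determines $w$ modulo $x$.

On $X$ we have $\Psi(x,-)=\Psi(-,x)=0$. Hence
$$y=\frac{\Psi(\omega_a,\omega_b)}{x_ax_b}=q(w)\,x-\tau w,\qquad \tau=\beta(x,w)+\beta(w,x),$$
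is independent of $a$ and $b$. Taking $a=b$ shows that the entries of $y$ lie in $\Gamma_{-1}$. They have $T$-degree $2d-3$, and $\delta_jh=y_jh$ in $A$.

We have $yB=0$ and $q(y)=-q(w)\tau^2+\tau^2q(w)=0$. So substituting $y$ for $x$ defines $U$-linear maps $\epsilon_i:A_i\to\Gamma_{-i}$.

**The maps $\epsilon_i$ are bijective for $1\le i\le n$.** First let $\mathfrak p\notin Y_1$. Pass to a faithfully flat local extension $V$ of $U_{\mathfrak p}$ with infinite residue field. After changing coordinates and scaling by units, we may assume that $(xB)=(x_3,\dots,x_d)$ and that $q\equiv x_1^2+bx_1x_2+b'x_2^2$ modulo this ideal.

Put $z=x_1/x_2$. Then $\Gamma_a\otimes V=x_2^a(V\oplus Vz)$. Up to a unit we may take $w=e_1/x_2$, which gives $y=x_2^{-1}(-z-b,1,0,\dots,0)$. So $\epsilon_i\otimes V$ is a surjection between free modules of rank two, hence bijective.

Since $A_i$ is torsion-free over $U$, it follows that $\epsilon_i$ is injective, with cokernel supported on $Y_1$.

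Now suppose the fiber over $\mathfrak p$ has dimension $t\ge1$. Then $f_1,\dots,f_{d-1}$ generate an ideal of grade $d-1-t$ in $\kappa(\mathfrak p)[x]$. So
$$\operatorname{Tor}^U_p(A_i,\kappa(\mathfrak p))=H_p(\mathsf K\otimes\kappa(\mathfrak p))_i=0\quad\text{for }p>\min(i,t).$$
The hypothesis gives $\operatorname{ht}\mathfrak p\ge\min(i,t)+2$, so $\operatorname{depth}(A_i)_{\mathfrak p}\ge2$. As $\Gamma_{-i}$ is torsion-free, $\mathfrak p$ cannot be a minimal prime of the cokernel. Hence $\epsilon_i$ is bijective.

**The generators.** It follows that $\Gamma_{-i}$ is minimally generated by the monomials $y^\alpha$ with $|\alpha|=i$. This gives the stated generators in $x$-degrees $1,\dots,n-1$.

In $x$-degrees above $n$, the ideals $\mathcal A$ and $\mathcal L$ agree. So $\mathcal A_n\subseteq\mathcal L:\mathfrak m$. Since $f_1,\dots,f_d$ is a regular sequence, $\mathcal L:\mathfrak m=\mathcal L+(\Delta)$ [BH, 2.3.10]. Also $\Delta\notin\mathcal L$, because $\mathfrak mS$ is a minimal prime of $\mathcal L$.

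The prime ideal $\mathcal A_0$ is the radical of the ideal generated by the resultant. The resultant is nonzero because $\dim X_d=m-1$, and it has degree $2n(d-2)+n+2=n(2d-3)+2$. So $\mathcal A_0$ is principal, and up to a scalar the resultant is a power of its generator. That generator lies in $g\Gamma_{-n}$, so it has degree at least $n(2d-3)+1$. Hence it is the resultant itself.

The $T$-degrees of the generators outside $\mathcal L$ increase strictly as their $x$-degrees decrease. So the whole list is minimal.

**General matrices.** In the space of coefficients, the locus where $B$ has rank $d-2-u$ has codimension $u(u+2)$. Over it the fiber has dimension $u$, unless $q$ vanishes on the kernel. That imposes at least three more conditions and gives fiber dimension $u+1$. So fiber dimension $t\ge1$ occurs in codimension at least $t+2$. For general columns the same holds on $\mathbb A^m\setminus\{0\}$. The origin has codimension $m\ge d+1\ge t+2$. ∎

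## References

- **[BM]** J. Boswell, V. Mukundan, *Rees algebras and almost linearly presented ideals*, J. Algebra 460 (2016), 102–127. Numbering follows arXiv:1505.04851 (May 2015).
- **[BH]** W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge Univ. Press, 1993.
- **[BKM]** W. Bruns, A. Kustin, M. Miller, *The resolution of the generic residual intersection of a complete intersection*, J. Algebra 128 (1990), 214–239.
- **[BV]** W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.
- **[C]** A. Costantini, *Cohen–Macaulay fiber cones and defining ideal of Rees algebras of modules*, arXiv:2011.08453.
- **[GLP]** L. Gruson, R. Lazarsfeld, C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983), 491–506.
- **[J]** J.-P. Jouanolou, *Idéaux résultants*, Adv. Math. 37 (1980), 212–238.
- **[KM]** Y. Kim, V. Mukundan, *Equations defining certain graphs*, arXiv:1804.02015.
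- **[Ku]** S. Kumar, *Rees algebra and almost linearly presented ideals in three variables*, arXiv:2506.21491.
- **[KPU1]** A. Kustin, C. Polini, B. Ulrich, *Rational normal scrolls and the defining equations of Rees algebras*, J. Reine Angew. Math. 650 (2011), 23–65.
- **[KPU2]** A. Kustin, C. Polini, B. Ulrich, *Degree bounds for local cohomology*, Proc. London Math. Soc. 121 (2020).
- **[MU]** S. Morey, B. Ulrich, *Rees algebras of ideals with low codimension*, Proc. Amer. Math. Soc. 124 (1996), 3653–3661.
- **[Wea]** M. Weaver, *Duality and the equations of Rees rings and tangent algebras*, arXiv:2406.06766.
- **[Wey]** J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge Univ. Press, 2003.
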